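# A short proof of the Deift–Zhou asymptotics for the defocusing NLS equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the long-time asymptotic formula for the defocusing cubic Schrödinger equation on the line, for arbitrarily large data with $(1+|x|)q_0\in L^2$ and with uniform error $O(t^{-3/4})$. The Jost functions are approximated in $L^2$ by the free Schrödinger evolution of explicit scalar functions, with an error controlled by one commutator estimate. Evaluating one identity at a single point then gives the leading term as Euler's integral for the Gamma function.

## 1. Introduction

Consider
$$iq_t+q_{xx}-2|q|^2q=0,\qquad q(\cdot,0)=q_0. \tag{1}$$
Let $H^{0,1}=\{f: f,\,xf\in L^2(\mathbb R)\}\subset L^1$ and $H^{1,1}=H^{0,1}\cap H^1$, where $H^1$ is the Sobolev space.

For a potential $q\in L^1$ and $z\in\mathbb R$, the *Jost functions* $A(x,z)$, $B(x,z)$ solve
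$$\partial_xA=q\bar B,\qquad \partial_xB=izB+q\bar A,\qquad (A,B)\to(1,0)\ \text{ as } x\to-\infty. \tag{2}$$
The *reflection coefficient* is $r(z)=\lim_{x\to+\infty}e^{-ixz}B/A$. These are the conventions of [DZ], where $(A,B)$ is the first row of $m^{(-)}$.

Let $r$ be the reflection coefficient of $q_0\in H^{0,1}$. We shall see that $r\in H^1$ and $\|r\|_\infty<1$, so we may define
$$\nu(z)=-\frac1{2\pi}\log(1-|r(z)|^2),\qquad \chi(z)=\int_{-\infty}^0\frac{\nu(z+s)-\nu(z)\mathbf 1_{s>-1}}{s}\,ds,$$
$$\alpha(z)=\frac{e^{-i\pi/4}}{2\sqrt\pi}\;r(z)\,e^{\pi\nu(z)/2+2i\chi(z)}\,\Gamma(1+i\nu(z)).$$

**Theorem.** *Let $\|q_0\|_{H^{0,1}}\le K$ and put $z_0=x/2t$. There are $C$ and $T$, depending only on $K$, such that for $t\ge T$*
$$\Big\|\,q(x,t)-t^{-1/2}\alpha(z_0)\,e^{ix^2/4t-i\nu(z_0)\log 2t}\Big\|_{L^\infty(dx)}\le Ct^{-3/4}. \tag{3}$$
*If $q_0\in H^{1,1}$, the bound holds at every $x$, and $\alpha$ has the classical form*
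$$|\alpha|^2=\frac\nu2,\qquad \arg\alpha(z)=\frac1\pi\int_{-\infty}^z\log(z-s)\,d\log(1-|r(s)|^2)+\frac\pi4+\arg\Gamma(i\nu(z))+\arg r(z). \tag{4}$$

This contains the main theorem of Deift and Zhou and its extension to $H^{0,1}$ (Theorems 1.10 and 4.40 in the arXiv version of [DZ]). Their error is $O(t^{-1/2-\kappa})$ for each $\kappa<1/4$.

### Previous work

The formula is due to Zakharov and Manakov [ZM]. Its [I] connected it with a model problem solved by parabolic cylinder functions. It was proved for smooth, rapidly decaying data in [DIZ], by the nonlinear steepest descent method of [DZ1], and for weighted Sobolev data in [DZ].

The error $O(t^{-3/4})$ is due to Dieng and McLaughlin [DM] and Dieng, McLaughlin and Miller [DMM]. Their $\bar\partial$ argument is the simplest earlier proof that I know. It starts from inverse scattering theory in weighted Sobolev spaces [Z] and proceeds as follows.

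1. Factor the jump matrix in two ways and conjugate by a scalar function.
2. Extend the factors non-analytically into four sectors.
3. Solve a model Riemann–Hilbert problem by parabolic cylinder functions.
4. Solve and estimate the remaining $\bar\partial$ problem in the plane.

The real-variable method of Varzugin [V] and Do [Do] also reduces to a model Riemann–Hilbert problem. Short PDE proofs of modified scattering, such as [HN] and [IT], require small data. For large data, [GO] proves modified scattering assuming the $t^{-1/2}$ decay. The recent paper [Ch] gives asymptotics in the $L^2$ norm for $L^2$ data, and relies on [DZ] for data in $H^{1,1}$.

### What is new

The contribution of this paper is the proof. From the scheme above it keeps only the scalar function $\delta$. It needs no inverse scattering theory, no deformation of a Riemann–Hilbert problem, no model problem or connection formulas, no $\bar\partial$ problem and no $L^p$ theory of Cauchy operators. Two observations replace them.

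* After rescaling, $A$ equals $e^{i\partial^2/2}\delta_-$ up to a small error in $L^2$, and there is a similar formula for $B$. These formulas hold on the whole line, so nothing has to be matched.
* The value $q(x,t)$ can be recovered from this $L^2$ information by differentiating in the spectral variable and evaluating at the point $i$.

Several ingredients are borrowed. The function $\delta$ and inequality (7) are standard [DZ1, DZ]. Differentiation in the spectral variable is the idea behind Its's method [I]. Step 2 below is also a spectral version of the estimate for $(x+2it\partial_x)q$ in the small-data theory [HN], where bounds like (10) are standard.

### What is assumed

Besides textbook analysis, we use two classical facts. Neither concerns long-time behaviour.

**(F1)** [T; Ca, §4.6] For $q_0\in L^2$, the Duhamel form of (1) has a unique solution in $C([0,\infty);L^2)\cap L^4_{\rm loc}([0,\infty);L^\infty)$. For each $t$, the map $q_0\mapsto q(t)$ is continuous in $L^2$. If $q_0\in H^1$, then $q(t)\in H^1$.

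This is the solution meant in the Theorem. By uniqueness it agrees with the $H^{1,1}$ solution of [DZ].

**(F2)** [ZS; FT, Part One] If $q_0$ is Schwartz, then so is $q(t)$, and the reflection coefficient of $q(t)$ is $e^{-itz^2}r(z)$.

### Notation

Let $L^2_\pm$ be the spaces of $L^2$ functions whose *spectrum*, meaning the support of the Fourier transform, lies in $\pm[0,\infty)$. Let $P_\pm$ be the orthogonal projections onto them. These are the Hardy spaces of the upper and lower half-planes, and complex conjugation exchanges them. For $f\in L^2_+$ the analytic extension satisfies $|f(i)|\le\|f\|_2$.

Constants have spectrum in $\{0\}$. Differentiation and multiplication by the variable do not enlarge the spectrum of a tempered distribution.

## 2. The main estimate

All of the asymptotic analysis is in the following statement about functions of one real variable $s$. In the application, $s=\sqrt{2t}\,(z-z_0)$, $\beta=\sqrt{2t}\,q(x,t)$, and $\varepsilon$ is of order $t^{-1/4}$.

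Let $R\in H^1$ with $\|R\|_\infty\le\gamma<1$. Put
$$\varepsilon=\|R'\|_2,\qquad E(s)=e^{-is^2/2},\qquad \rho=RE,\qquad c=\frac{e^{-i\pi/4}}{\sqrt{2\pi}},$$
$$N=-\frac1{2\pi}\log(1-|R|^2),\qquad \nu_0=N(0),\qquad \chi_0=\int_{-\infty}^0\frac{N(s)-\nu_0\mathbf 1_{s>-1}}{s}\,ds.$$
In this section $\varepsilon\le 1$, and all implied constants depend only on $\gamma$.

**Proposition.** *Suppose that $A\in1+H^1$, $B\in H^1$ and $\beta\in\mathbb C$ satisfy*
$$A\in 1+L^2_-,\qquad B\in L^2_+,\qquad A-\bar\rho B\in 1+L^2_+,\qquad B-\rho A\in L^2_-, \tag{5}$$
$$isB+\beta\bar A\in L^2. \tag{6}$$
*If $\varepsilon$ is small enough, depending only on $\gamma$, then*
$$\beta=c\,R(0)\,e^{\pi\nu_0/2+2i\chi_0}\,\Gamma(1+i\nu_0)+O(\varepsilon).$$

We will use the following inequality twice. For $f\in L^2_-$ and $g\in L^2_+$,
$$(1-\gamma)\big(\|f\|_2+\|g\|_2\big)\le\|P_-(f-\bar\rho g)\|_2+\|P_+(g-\rho f)\|_2. \tag{7}$$
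It follows from the triangle inequality, since $P_-f=f$, $P_+g=g$ and $|\rho|\le\gamma$.

### 2.1. The free propagator

Let $U=e^{i\partial_s^2/2}$ be the Fourier multiplier $e^{-ik^2/2}$ on tempered distributions. Its kernel is $c\,e^{i(s-y)^2/2}$. It is unitary on each of $L^2_\pm$, it fixes constants, and
$$\overline{Uf}=U^{-1}\bar f,\qquad U(\partial_s+is)=is\,U. \tag{8}$$
Expanding the square in the kernel, and then using $Ue^{-isy}=e^{-iy^2/2}e^{-isy}$, gives for $g\in L^2$
$$EUg=c\int e^{-isy}e^{iy^2/2}g(y)\,dy,\qquad UEUg=c\int e^{-isy}g(y)\,dy. \tag{9}$$
In particular, $EU$ maps $L^2(-\infty,0)$ onto $L^2_+$ and $L^2(0,\infty)$ onto $L^2_-$.

This suggests the approximation. If $U$ commuted with $R$ and $\bar R$, the substitution $A=Uf$, $B=EUg$ would turn (5) into
$$g=\mathbf 1_{s<0}Rf,\qquad f\in1+L^2_-,\qquad (1-\mathbf 1_{s<0}|R|^2)f\in1+L^2_+.$$
This scalar problem is solved explicitly in §2.2. We first estimate the commutators.

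Call $g$ *slow* if $g=|s|^{i\nu_0}f$, where $f$ is locally absolutely continuous on $\mathbb R\setminus\{0\}$ and
$$\|f\|_\infty\lesssim1,\qquad \|f'\|_{L^2(\mathbb R\setminus\{0\})}\lesssim\varepsilon.$$
A jump of $f$ at $0$ is allowed. If $g$ is slow, then so are $Rg$, $\bar Rg$ and $\mathbf 1_{s<0}\,g$.

**Lemma 1.** *If $g$ is slow, then $\|Ug\|_\infty\lesssim1$ and $\|[U,R]g\|_2+\|[U,\bar R]g\|_2\lesssim\varepsilon$.*

*Proof.* We use two bounds for $U-1$. The smooth function $(e^{-ik^2/2}-1)/k$ lies in $L^\infty\cap L^2$, so
$$\|(U-1)h\|_2+\|(U-1)h\|_\infty\lesssim\|h'\|_2 \tag{10}$$
whenever $h'\in L^2$. For $p(s)=s^{i\nu_0}\mathbf 1_{s>0}$ we have the Fresnel integral bound
$$|(U-1)p(s)|\lesssim(1+|s|)^{-1}, \tag{11}$$
which is checked at the end of the proof.

Write $g=|s|^{i\nu_0}f$ and put $g^0=|s|^{i\nu_0}f(0\pm)$ for $\pm s>0$. Then $g-g^0$ is continuous at $0$, and
$$|(g-g^0)'|\le|f'|+\nu_0\frac{|f-f(0\pm)|}{|s|}.$$
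Hardy's inequality on each half-line gives $\|(g-g^0)'\|_2\lesssim\varepsilon$. Hence, by (10),
$$(U-1)g=(U-1)g^0+O_{L^2\cap L^\infty}(\varepsilon). \tag{12}$$
Since $g^0$ is a linear combination of $p(s)$ and $p(-s)$, (11) gives $|(U-1)g^0|\lesssim(1+|s|)^{-1}$. In particular $\|Ug\|_\infty\lesssim1$.

Now apply (12) to both $g$ and $Rg$. As $(Rg)^0=R(0)g^0$,
$$[U,R]g=(U-1)(Rg)-R(U-1)g=(R(0)-R)\,(U-1)g^0+O_{L^2}(\varepsilon).$$
Hardy's inequality $\|(R-R(0))/s\|_2\le2\varepsilon$ bounds the first term. The same argument applies to $\bar R$.

It remains to check (11). We have
$$Up(s)=c\int_0^\infty e^{i(y-s)^2/2}\,y^{i\nu_0}\,dy,$$
where the improper integral converges locally uniformly in $s$. The function $y^{i\nu_0}$ is bounded and analytic off $(-\infty,0]$, and $|e^{i(y-s)^2/2}|=e^{-(\operatorname{Re}y-s)\operatorname{Im}y}$. Let $\omega=e^{i\pi/4}$. By Cauchy's theorem, we may integrate

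* for $s<0$, along the ray $y=\omega u$, $u>0$;
* for $s>0$, along the ray $y=-\omega u$, $u>0$, and then along the line $y=s+\omega u$, $u\in\mathbb R$.

In both cases the ray contributes at most a constant times
$$\int_0^\infty e^{-u^2/2-|s|u/\sqrt2}\,du\lesssim(1+|s|)^{-1}.$$
On the line we have $|y|\ge s/\sqrt2$, so $|(s+\omega u)^{i\nu_0}-s^{i\nu_0}|\lesssim\min(1,|u|/s)$. The line therefore contributes
$$\frac1{\sqrt{2\pi}}\int_{\mathbb R}e^{-u^2/2}(s+\omega u)^{i\nu_0}\,du=s^{i\nu_0}+O\big((1+s)^{-1}\big).\qquad\blacksquare$$

### 2.2. The scalar problem

For $\operatorname{Im}\zeta\ne0$ put
$$\delta(\zeta)=e^{\ell(\zeta)},\qquad \ell(\zeta)=i\int_{-\infty}^0\frac{N(s)}{s-\zeta}\,ds.$$
Let $\delta_+$ and $\delta_-$ be the boundary values of $\delta$ from above and below.

**Lemma 2.** *The function $\delta_-$ is slow, and*
$$\delta_\pm\in1+L^2_\pm,\qquad \delta_+=(1-\mathbf 1_{s<0}|R|^2)\,\delta_-,\qquad \overline{\delta_-}=1/\delta_+, \tag{13}$$
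$$\delta(i)=e^{i\chi_0-\pi\nu_0/2}+O(\varepsilon),\qquad \delta_-(s)=e^{i\chi_0+\pi\nu_0}|s|^{i\nu_0}+O(\varepsilon|s|^{1/2})\quad(s<0). \tag{14}$$

*Proof.* We have $N\in H^1$, $\|N\|_\infty\lesssim1$ and $\|N'\|_2\lesssim\varepsilon$. So $\ell$ lies in the Hardy space of each half-plane. Its real part is a Poisson integral, bounded by $\pi\|N\|_\infty$. Hence $|\delta^{\pm1}|\lesssim1$ and $|\delta^{\pm1}-1|\lesssim|\ell|$. This gives the first claim in (13). The second is Plemelj's formula, and the third holds because $N$ is real.

Let $\phi(\zeta)=\ell(\zeta)-i\nu_0\log\zeta$, with the principal logarithm, so that $\delta=\zeta^{i\nu_0}e^\phi$. Integration by parts gives
$$\phi'(\zeta)=i\int_{-\infty}^0\frac{N'(s)}{s-\zeta}\,ds.$$
Thus $\phi'$ has Hardy norm $O(\varepsilon)$ in each half-plane, and $|\phi'(\zeta)|\lesssim\varepsilon|\operatorname{Im}\zeta|^{-1/2}$. It follows that $\phi(s\pm iy)$ converges uniformly as $y\downarrow0$ to functions $\phi_\pm$ with $\|\phi_\pm'\|_2\lesssim\varepsilon$. So $\delta_-$ is slow.

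We can also write
$$\phi(\zeta)=i\int_{-\infty}^0\frac{N(s)-\nu_0\mathbf 1_{s>-1}}{s-\zeta}\,ds-i\nu_0\log(1+\zeta).$$
Dominated convergence along $\zeta=\pm iy$ gives $\phi_\pm(0)=i\chi_0$. Therefore $\phi(i)=i\chi_0+O(\varepsilon)$ and $\phi_-(s)=i\chi_0+O(\varepsilon|s|^{1/2})$. Since $\operatorname{Re}\phi$ is bounded, (14) follows. $\blacksquare$

### 2.3. Proof of the Proposition

**Step 1: approximate $A$ and $B$.** Put
$$g=\mathbf 1_{s<0}R\delta_-,\qquad A_0=U\delta_-\in1+L^2_-,\qquad B_0=EUg\in L^2_+.$$
By (13), $\delta_--\bar Rg=\delta_+$. Therefore
$$A_0-\bar\rho B_0=U\delta_++[U,\bar R]g,$$
$$B_0-\rho A_0=-EU(\mathbf 1_{s>0}R\delta_-)+E\,[U,R]\delta_-.$$
The first terms on the right lie in $1+L^2_+$ and $L^2_-$ respectively. The commutator terms are $O_{L^2}(\varepsilon)$ by Lemma 1. Subtract these identities from (5) and apply (7) to the pair $(A-A_0,\,B-B_0)$. Together with the first claim of Lemma 1, this gives
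$$\|A-A_0\|_2+\|B-B_0\|_2\lesssim\varepsilon,\qquad \|A_0\|_\infty+\|B_0\|_\infty\lesssim1. \tag{15}$$

**Step 2: differentiate.** Put
$$e_1=A'+\beta\bar B,\qquad e_2=B'+isB+\beta\bar A.$$
By (5) and (6), $e_1\in L^2_-$ and $e_2\in L^2_+$. Write $F=A-\bar\rho B$ and $G=B-\rho A$. Since $\rho'=-is\rho+R'E$, direct computation gives
$$e_1-\bar\rho e_2=\big(F'+\beta\bar G\big)+\overline{R'E}\,B,$$
$$e_2-\rho e_1=\big(G'+isG+\beta\bar F\big)+R'E\,A.$$
Both brackets lie in $L^2$, because all the other terms do. By (5), the first bracket has spectrum in $[0,\infty)$ and the second has spectrum in $(-\infty,0]$. So (7) gives
$$\|e_1\|_2+\|e_2\|_2\lesssim\varepsilon M,\qquad M:=\|A\|_\infty+\|B\|_\infty<\infty.$$

To bound $M$, use the inequality $\|h\|_{L^\infty(I)}\le\|h\|_{L^2(I)}+\|h'\|_{L^2(I)}$ on intervals $I$ of length one. Apply it to $A$ and $\bar EB$, whose derivatives are $e_1-\beta\bar B$ and $\bar E(e_2-\beta\bar A)$. By (15), $A$ and $B$ are $O(1)$ in $L^2(I)$, uniformly in $I$. Hence
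$$M\lesssim1+|\beta|+\varepsilon M.$$
For small $\varepsilon$ the last term is absorbed, and we obtain
$$\|e_2\|_2\lesssim\varepsilon(1+|\beta|). \tag{16}$$

**Step 3: evaluate at $i$.** By (8),
$$Ue_2=is\,UB+\beta\,U\bar A.$$
After division by $s+i$, every term lies in $L^2_+$. The identity therefore extends to the upper half-plane, and at the point $i$ it reads
$$\beta\,(U\bar A)(i)=(UB)(i)+(Ue_2)(i). \tag{17}$$
By (15), replacing $A,B$ by $A_0,B_0$ changes $(U\bar A)(i)$ and $(UB)(i)$ by $O(\varepsilon)$. By (8), (13) and (9),
$$(U\bar A_0)(i)=\frac1{\delta(i)},\qquad (UB_0)(i)=c\int_{-\infty}^0e^{y}R(y)\delta_-(y)\,dy.$$
Multiply (17) by $\delta(i)$. Using (16), then (14) and $R(y)=R(0)+O(\varepsilon|y|^{1/2})$, we get
$$\beta=c\,R(0)\,e^{\pi\nu_0/2+2i\chi_0}\int_{-\infty}^0e^y|y|^{i\nu_0}\,dy+O\big(\varepsilon(1+|\beta|)\big).$$
The integral is $\Gamma(1+i\nu_0)$. For small $\varepsilon$ this equation gives $|\beta|\lesssim1$, so the error is $O(\varepsilon)$. $\blacksquare$

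## 3. The Jost functions

We now check that the Jost functions satisfy the hypotheses of the Proposition. This is standard direct scattering theory, and we include the proof for completeness.

**Lemma 3.**

(a) *For $q\in L^1$ we have $\|r\|_\infty\le\tanh\|q\|_1$. The map $q\mapsto r$ is Lipschitz from bounded subsets of $L^1$ to $L^\infty$.*

(b) *Let $q$ be Schwartz and fix $x$. Then $\|r\|_{H^1}$ is bounded in terms of $\|q\|_{H^{0,1}}$. As functions of $z$, we have $A-1,\,B\in H^1$ and $izB+q(x)\bar A\in L^2$.*

(c) *For such $q$ and $x$, the relations (5) hold in the variable $z$, with $\rho=re^{ixz}$.*

*Proof.* (a) Iterating (2) gives
$$A=1+T_2+T_4+\cdots,\qquad e^{-ixz}B=T_1+T_3+\cdots,$$
$$T_n=\int_{x>y_1>\dots>y_n}q(y_1)\bar q(y_2)q(y_3)\cdots\,e^{-iz(y_1-y_2+y_3-\cdots)}\,dy.$$
We have $|T_n|\le\|q\|_1^n/n!$, also for $x=+\infty$. Put $a(z)=\lim_{x\to+\infty}\bar A$. By (2), $|A|^2-|B|^2=1$. Hence
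$$1-|r|^2=|a|^{-2},\qquad 1\le|a|\le\cosh\|q\|_1.$$
This gives the bound on $r$. The Lipschitz property follows from the series and $|a|\ge1$.

(b) Suppose that one factor in $T_n$ is replaced by a function $f\in L^1\cap L^2$. Apply Plancherel's theorem in that variable and Minkowski's inequality in the other $n-1$ variables, which are still ordered. The $L^2(dz)$ norm of the integral is then at most
$$\sqrt{2\pi}\,\|f\|_2\,\frac{\|q\|_1^{n-1}}{(n-1)!}. \tag{18}$$
The derivative $\partial_zT_n$ is a sum of $n$ such integrals with $|f|=|yq|$. So $\sum_n\|T_n\|_{H^1}$ is bounded in terms of $\|q\|_{H^{0,1}}$, for all $x\le+\infty$. As $|a|\ge1$, this proves the $H^1$ claims.

After the substitution $y_j\to x+y_j$, the terms of $A-1$ ($n$ even) and of $B$ ($n$ odd) become
$$\int_{0>y_1>\dots>y_n}q(x+y_1)\bar q(x+y_2)\cdots\,e^{-iz(y_1-y_2+\cdots)}\,dy. \tag{19}$$
Differentiate in $x$ and use (18), with $|f|$ a translate of $|q'|$. This shows that $izB+q\bar A=\partial_xB\in L^2(dz)$.

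(c) In (19) the alternating sum is positive for even $n$ and negative for odd $n$. Hence $A\in1+L^2_-$ and $B\in L^2_+$. In the same way $a\in1+L^2_+$.

The series for $\bar A$ and $B$ extend analytically to $\operatorname{Im}z>0$. Their extensions $u,v$ solve $u_x=\bar qv$ and $v_x=izv+qu$, so
$$\partial_x(|u|^2-|v|^2)=2\operatorname{Im}z\,|v|^2\ge0.$$
Thus $|a|\ge1$ in the upper half-plane, and $1/a$ is bounded and analytic there.

Let $(\tilde A,\tilde B)$ solve the differential equations in (2) with limit $(1,0)$ at $x=+\infty$. In its series the order of the variables is reversed, so $\tilde A\in1+L^2_+$ and $\tilde B\in L^2_-$.

The system (2) is complex-linear in the vector $(A,\bar B)$, and $e^{-ixz}(B,\bar A)$ is a second solution. The solution $(A,\bar B)-\bar re^{-ixz}(B,\bar A)$ tends to $(\bar a(1-|r|^2),0)=(1/a,0)$ as $x\to+\infty$. By uniqueness,
$$A-\bar\rho B=\tilde A/a\in1+L^2_+,\qquad B-\rho A=\tilde B/\bar a\in L^2_-.\qquad\blacksquare$$

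## 4. Proof of the Theorem

**Schwartz data.** Fix $x$ and $t>0$. Put $\lambda=\sqrt{2t}$ and $z=z_0+s/\lambda$, so that
$$xz-tz^2=\frac{x^2}{4t}-\frac{s^2}2.$$
Regard the Jost functions of $q(\cdot,t)$ at the point $x$ as functions of $s$. By (F2) and Lemma 3, they satisfy the hypotheses of the Proposition with
$$R(s)=e^{ix^2/4t}\,r(z_0+s/\lambda),\qquad \beta=\lambda\,q(x,t),$$
where $r$ is the reflection coefficient of $q_0$. For this $R$,
$$\varepsilon=(2t)^{-1/4}\|r'\|_2,\qquad \nu_0=\nu(z_0),\qquad \chi_0=\chi(z_0)-\nu(z_0)\log\lambda.$$
By Lemma 3 applied to $q_0$, we can choose $\gamma<1$ and bound $\|r'\|_2$ in terms of $K$ alone. So the Proposition applies for $t\ge T(K)$ and all $x$. Dividing its conclusion by $\lambda$ gives (3).

**General data.** Choose Schwartz functions $q_0^k\to q_0$ in $H^{0,1}$, with norms at most $K$. By Lemma 3, $r_k\to r$ and $\nu_k\to\nu$ uniformly, and both sequences are bounded in $H^1$. In particular $r,\nu\in H^1$.

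In the integrals defining $\chi_k(z)$ and $\chi(z)$, the regions $|s|<\eta$ and $|s|>1/\eta$ contribute $O(\eta^{1/2})$, uniformly in $k$ and $z$. Hence $\chi$ is continuous and $\chi_k\to\chi$ uniformly. The same is then true of $\alpha$ and $\alpha_k$.

Fix $t\ge T(K)$. By (F1), a subsequence of $q^k(\cdot,t)$ converges to $q(\cdot,t)$ almost everywhere, so (3) passes to the limit. If $q_0\in H^{1,1}$, then both functions in (3) are continuous in $x$, so the bound holds at every $x$.

**The classical form of $\alpha$.** The identities
$$|\Gamma(1+i\nu)|^2=\frac{\pi\nu}{\sinh\pi\nu},\qquad |r|^2e^{\pi\nu}=2\sinh\pi\nu$$
give $|\alpha|^2=\nu/2$. Where $r\ne0$, the identity $\Gamma(1+i\nu)=i\nu\Gamma(i\nu)$ gives
$$\arg\alpha=2\chi+\frac\pi4+\arg\Gamma(i\nu)+\arg r.$$

Now let $q_0\in H^{1,1}$. The translate $q_0(\cdot+h)$ has reflection coefficient $e^{ihz}r$. Take $h=\pi/z$ with $|z|\ge1$. Lemma 3(a) and the inequality $\|f\|_1^2\lesssim\|f\|_2\|xf\|_2$ give, with constants depending on $q_0$,
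$$2|r(z)|\lesssim\|q_0(\cdot+h)-q_0\|_1\lesssim|z|^{-1/2}.$$
Thus $\nu(s)\log|s|\to0$ as $s\to-\infty$, and integration by parts yields
$$2\chi(z)=-2\int_{-\infty}^z\log(z-s)\,d\nu(s)=\frac1\pi\int_{-\infty}^z\log(z-s)\,d\log(1-|r(s)|^2).$$
This proves (4) and completes the proof of the Theorem. $\blacksquare$
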